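\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fe}{\mathfrak e}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bI}{\mathbf I}
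\newcommand{\bK}{\mathbf K}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Fitt}{Fitt}

\title{Harder-type congruences in higher degree and Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g\ge3$, let $f$ be a primitive elliptic cusp form, and let $F$ be a Siegel cusp eigenform of degree $g-2$, both of level one.
Conjectures of Bergstr\"om--Faber--van der Geer and Bergstr\"om--Dummigan extend Harder's conjecture to degree $g$.
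They predict an Eisenstein congruence modulo each large prime dividing a certain critical value of $L(s,f\times F,\St)$.
We prove, under hypotheses on the prime alone, that the congruence exists if and only if the corresponding Bloch--Kato Selmer group is non-zero.
This is a converse to Ribet's method in every degree, and it reduces these conjectures to the Bloch--Kato conjecture at the primes considered.
We also construct congruences of local origin in every degree.

The proof uses no Fourier coefficients.
We start from an endoscopic cusp form of auxiliary level and change its level by studying monodromy on the cohomology of Siegel modular varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harder's conjecture \cite{Harder} turns a large prime divisor of a critical $L$-value of an elliptic cusp form into a congruence for a Siegel cusp form of degree two.
It has a conjectural analogue in every degree.
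Let $g\ge3$, put $n=g-2$, and let $\bk=(k_1,\dots,k_g)$ with $k_1\ge\dots\ge k_g\ge g+1$.
Fix an index $i<g$ for which $j=k_i-k_{i+1}$ is even and at least $2$, and put
\[
 w_r=k_r-r,\qquad w=w_1+\dots+w_g,\qquad b=w_i,\qquad c=w_{i+1}.
\]
Let $f\in S_{b+c+1}(\SL_2(\Z))$ be primitive.
Let $F$ be a Hecke cusp eigenform for $\Sp_n(\Z)$ of weight $(k_1,\dots,k_{i-1},k_{i+2}-2,\dots,k_g-2)$.
Let $\fP$ be a prime above $p$ in a sufficiently large number field.
We say that a Hecke cusp eigenform $G$ of degree $g$ and weight $\bk$ satisfies the \emph{Harder-type congruence} for $(f,F)$ if, modulo $\fP$ and for all primes $\ell\ne p$,
\begin{align}
 L_\ell(X,G,\St)&\equiv L_\ell(X,F,\St)\,L_\ell(\ell^{-b}X,f)\,L_\ell(\ell^{-c}X,f),\label{eq:st}\\
 L_\ell(X,G,\Spin)&\equiv L_\ell(X,f\times F,\Spin)\,L_\ell(\ell^bX,F,\Spin)\,L_\ell(\ell^cX,F,\Spin).\label{eq:spin}
\end{align}
In particular
\[
 \lambda_G(T(\ell))\equiv\lambda_F(T(\ell))\bigl(a(\ell;f)+\ell^b+\ell^c\bigr)\pmod{\fP}.
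\]
Bergstr\"om and Dummigan \cite{BD} predict such a congruence when $\fP$ is large and divides the algebraic part of the critical value $L(b+1,f\times F,\St)$.
The case $g=3$ was found earlier by Bergstr\"om, Faber and van der Geer \cite[\S10]{BFG}.
The same formulas for $g=2$ give Harder's conjecture.

In degree two, Chenevier and Lannes \cite{CL} proved Harder's original example.
General criteria are due to Atobe, Chida, Ibukiyama, Katsurada and Yamauchi \cite{ACIKY} and to Katsurada and Takeda \cite{KT}.
These criteria move the problem to a holomorphic Klingen--Eisenstein series on a larger group, and they assume that one of its normalized Fourier coefficients is a unit.
In degree three with $j=0$, the right side of \eqref{eq:st} can come from a Miyawaki lift, and an example is proved in \cite{IKPY}.
For $g\ge3$ and $j\ge2$ we know only of numerical evidence.

Ribet's method \cite{Ribet} derives a Selmer class from a congruence, and this is the main theoretical support for the conjecture in \cite{BD}.
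We prove the converse implication.
Let $\rho_f$ be the Galois representation of $f$, and let $R_F:\Gal_\Q\to\SO_{2n+1}$ be the standard Galois representation of $F$.
A bar denotes reduction modulo $\fP$, and $\omega$ is the cyclotomic character.

\begin{thm}[Main theorem]\label{thm:main}
Assume the following conditions.
\begin{enumerate}
\item We have $p>\max(4w,3^{g+1})$.
\item There are finite fields $\F',\F''$ such that, after conjugation, the image of $\ov\rho_f\times\ov R_F$ contains $\SL_2(\F')\times\Omega_{2n+1}(\F'')$ and is contained in $\GL_2(\F')\times\SO_{2n+1}(\F'')$.
\item The adjoint Selmer group $H^1_f(\Q,\wedge^2\ov R_F)$ is zero.
\item The prime $p$ does not divide $\zeta(-j-1)$, and the $\ov\omega^{-j}$-eigenspace of $\mathrm{Cl}(\Q(\zeta_p))/p$ is zero.
\end{enumerate}
Then there is a Hecke cusp eigenform $G\in S_{\bk}(\Sp_g(\Z))$ satisfying the Harder-type congruence for $(f,F)$ modulo $\fP$ if and only if
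\[
 H^1_f\bigl(\Q,(\ov\rho_f\otimes\ov R_F)(c)\bigr)\ne0.
\]
\end{thm}

Here $\Omega_{2n+1}$ denotes the commutator subgroup of the finite orthogonal group.
There is no ordinarity hypothesis.
For $g=3$, condition (3) says that $F$ is not congruent to another primitive form of its weight.
If moreover $f$ and $F$ have different weights, then (1)--(4) exclude only finitely many primes; see Section~\ref{sec:three}.

The Bloch--Kato conjecture \cite{BK} predicts that the Selmer group above is non-zero exactly when $\fP$ divides the algebraic part of $L(b+1,f\times F,\St)$.
Thus, under (1)--(4), the conjectured congruences follow from the Bloch--Kato conjecture, in the predicted weight and at level one.
We do not prove the Bloch--Kato conjecture, so their formulation in terms of the complete $L$-value remains conditional on it.

The conjecture of \cite{BD} also predicts congruences of local origin, in which an Euler factor takes the place of the $L$-value.
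We construct these without assuming Bloch--Kato.
The admissible primes $q$ of Definition~\ref{dfn:primes} form a set of positive density, and they satisfy $a(q;f)\equiv q^{b+1}+q^{c-1}\pmod\fP$.

\begin{thm}\label{thm:local}
Assume {\rm(1)--(4)}, and let $q$ be an admissible prime.
Then there is a Siegel cusp eigenform of degree $g$, weight $\bk$ and Iwahori level $q$ which satisfies \eqref{eq:st} for all $\ell\nmid pq$.
\end{thm}

The proof has two parts.
The first, and the harder, is Theorem~\ref{thm:local}.
For a prime $q_0\equiv-1\pmod p$, there is a cusp form $h$ of weight $j+2$ and level $q_0$ congruent to an Eisenstein series.
The endoscopic lift of $F$ and $f\otimes h$ satisfies \eqref{eq:st}, but has level $q_0$.
Suppose that no congruent cusp form has level $q$.
Then monodromy at $q_0$ identifies two pieces of the cohomology of level $qq_0$.
Geometry gives the injective half of Ihara's lemma at $q$ on one piece, and the surjective half on the other.
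We show that the two halves together are incompatible with the Eisenstein ideal being principal.
The obstruction to principality is the Selmer group at the neighbouring critical point.
We make it negligible by deforming $F$ at two Taylor--Wiles primes.

In the second part we choose $q$ so that a dual Selmer class is non-zero at $q$.
If the level could not be lowered to one, then Ribet's extension would be ramified at $q$, contrary to global reciprocity.

The geometric input is the work of Zhu \cite{Zhu} and Yang--Zhu \cite{YZ}, and our local calculation with it is modelled on Yang's work on Ihara's lemma \cite{Yang}.
Lowering the level through monodromy is Mazur's principle; see \cite{Ribet90}.
Bounding a Selmer group by classes ramified at one prime follows Thaine, Kolyvagin and Flach \cite{Flach}.
The use of two primes with nearly equal Frobenius elements is borrowed from \cite{KLR}.
Like \cite{KT}, we rely on the endoscopic classification \cite{Arthur}.

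The paper is organized as follows.
Section~\ref{sec:galois} contains the Galois theory, and Section~\ref{sec:coh} the results on cohomology.
We prove both theorems in Section~\ref{sec:proof}.
Section~\ref{sec:three} treats degree three.

\section*{Notation}

The group $\Sp_g$ consists of matrices of size $2g$.
We write $\cO$ for the ring of integers of a finite extension $E$ of the $\fP$-adic coefficient field, $\varpi$ for a uniformizer, and $\kappa$ for the residue field.
We enlarge $E$ when necessary.
Frobenius elements are geometric, so $\omega(\Frob_\ell)=\ell^{-1}$.
The Hodge--Tate weight of $\omega$ is $1$, and those of $\rho_f$ are $0$ and $-b-c$.
Each polynomial $L_\ell(X,\cdot)$ is $\det(1-X\Frob_\ell)$ on the corresponding representation, as in \cite{KT}.
Put
\[
 m=b-c=j+1,\qquad A=\rho_f(b),\qquad M=R_F\otimes A.
\]
Then $\det A=\omega^m$ and $A^\vee=\rho_f(c)$.
The Selmer group in Theorem~\ref{thm:main} is $H^1_f(\Q,\ov M^\vee)$.
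Conditions (1)--(4) are assumed throughout Sections~\ref{sec:galois}--\ref{sec:proof}.

\section{Galois representations and Selmer groups}\label{sec:galois}

\subsection{The residual representation and auxiliary primes}

Let $\wh G=\GSpin_{2g+1}$, with maximal torus $\wh T$.
Its standard representation has weights $0,\pm e_1,\dots,\pm e_g$.
Put $\beta=e_1+e_2$.
Up to half of the similitude character, the weights of the spin representation $V$ are $\frac12\sum\epsilon_re_r$ with $\epsilon_r=\pm1$.
Let $\wh M$ be the Levi subgroup with image $\GL_2\times\SO_{2n+1}$, where $\GL_2$ acts with weights $e_1,e_2$.
Under $\wh M$ we have
\[
 V=V_+\oplus V_0\oplus V_-,
\]
according as $\epsilon_1+\epsilon_2$ is positive, zero or negative.

By Ta\"{\i}bi \cite{Taibi}, a level-one Siegel cusp eigenform of cohomological weight has a $\GSpin$-valued Galois representation.
It is crystalline at $p$, and at other primes it is unramified and matches the Satake parameters.
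Let $S_F$ be the spin representation of $F$.
We obtain a homomorphism $\Gal_\Q\to\wh M(\cO)$ with similitude $\omega^{-w}$ and standard representation $A\oplus R_F\oplus A^\vee$, for which
\[
 V_+=S_F(-c),\qquad V_0=S_F\otimes\rho_f,\qquad V_-=S_F(-b).
\]
Let $\ov\rho$ be its reduction, and put $\ov R=\ov A\oplus\ov R_F\oplus\ov A^\vee$.
Let $\ov\Gamma$ be the image of $\ov\rho\times\ov\omega$, and let $\ov T\subset\ov\Gamma$ be the inverse image of $\wh T(\kappa)$.
By (2), the modules $\ov M$, $\ov V_\pm$ and $\ov V_0$ are absolutely irreducible.

For a root $\gamma$, we call $t\in\ov T$ \emph{general away from $\gamma$} if
\[
 \delta(t)\notin\{\pm1,\ov\omega(t)^{\pm1}\}
\]
for every $\delta=\sum\delta_re_r\notin\{0,\pm\gamma\}$ with all $\delta_r\in\{0,\pm1\}$.

\begin{lem}\label{lem:elements}
Let $a$ generate $\F_p^\times$.
The group $\ov T$ contains elements with the following properties.
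\begin{enumerate}
\item[(a)] $z$ is central in $\ov\Gamma$, with $\ov\omega(z)=a^2$, $\ov A(z)=a^m$ and $\ov R_F(z)=1$.
\item[(b)] $t_0$ is general away from $\beta$, and $\ov\omega(t_0)=\beta(t_0)=-1$.
\item[(c)] $t_1$ is general away from $e_1$, and $\ov\omega(t_1)^{-1}=e_1(t_1)=a$.
\item[(d)] No root takes the value $\ov\omega(t_2)$ on $t_2$.
\item[(e)] $t_3$ lies in $[\ov\Gamma,\ov\Gamma]$, the eigenvalues of $\ov R_F(t_3)$ are simple eigenvalues of $\ov R(t_3)$, and $-1$ is not an eigenvalue of $\ov R(t_3)$.
\end{enumerate}
\end{lem}

\begin{proof}
The perfect group $\SL_2(\F')\times\Omega_{2n+1}(\F'')$ lies in the image of $[\ov\Gamma,\ov\Gamma]$.
For (a), square an element with $\ov\omega=a$ and adjust it by this group.

In the other cases, once $\ov\omega(t)$ is fixed, we may prescribe $e_1(t)$ freely, and $\beta(t)=\ov\omega(t)^m$.
We may also prescribe $e_3(t),\dots,e_g(t)$, subject to the square class of their product.
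In (c), the characters $e_2$, $e_1+e_2$, $e_1-e_2$ take the values $a^{-m-1}$, $a^{-m}$, $a^{m+2}$.
These are allowed, since $3\le m$ and $m+2<(p-1)/2$.
In (b), (d) and (e), at most eight values of $e_1(t)$ must be avoided.
Each further coordinate must avoid at most $4\cdot3^{g-1}<(p-1)/2$ values.
\end{proof}

Let $\rho_f^{\rm univ}$ be the universal deformation of $\ov\rho_f$ over $W(\kappa)$ which is Fontaine--Laffaille at $p$, is unramified elsewhere, and has determinant $\omega^{-b-c}$.
Its coefficient ring is a local factor of the Hecke algebra of $S_{b+c+1}(\SL_2(\Z))$, by \cite[\S3]{DFG}.
In particular $\rho_f^{\rm univ}\bmod p$ has finite image.

\begin{dfn}\label{dfn:primes}
An odd prime $q$ is \emph{admissible} if it is a primitive root modulo $p$, the image of $\Frob_q$ in $\ov\Gamma$ is conjugate to an element $t_1$ as in (c), and $\rho_f^{\rm univ}(\Frob_q)\bmod p$ has order prime to $p$.
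\end{dfn}

The last condition is automatic if $f$ is congruent to no other primitive form.
Fix $t_0$ and $t_3$, and put $\alpha=e_g(t_3)$.
We fix a prime $q_0$ with Frobenius $t_0$ and $q_0\not\equiv-1\pmod{p^2}$.
Such primes exist, since $\ov\Gamma$ has no quotient of order $p$.
Then
\begin{equation}\label{eq:q0}
 v_p(q_0^{m+1}-1)=1.
\end{equation}
A \emph{Taylor--Wiles prime} is a prime $\ell$ with Frobenius $t_3$.
A lift of $\ov R$ or $\ov R_F$ has \emph{Taylor--Wiles shape} at $\ell$ if it is locally $\psi\oplus\psi^{-1}\oplus(\text{unramified})$, with $\ov\psi$ unramified and $\ov\psi(\Frob_\ell)=\alpha$.

\subsection{Local conditions for Selmer groups}

We call a finite $\Gal_{\Q_p}$-module \emph{short} if it is a subquotient of a lattice in a crystalline representation with weights in $[-2w_1,2w_1]$.
By (1), this interval lies in the Fontaine--Laffaille range.
For a short $\kappa$-module $X$, let $H^1_f(\Q_p,X)$ consist of the short extensions of $\kappa$ by $X$.
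This condition is additive in $X$, and for $X'\subset X$ the condition for $X'$ is the inverse image of that for $X$.
It is the usual Bloch--Kato condition, and
\begin{equation}\label{eq:FL}
 \dim H^1_f(\Q_p,X)=\dim H^0(\Q_p,X)+\#\{\text{positive weights of }X\};
\end{equation}
see \cite[\S4]{BK}.
At other primes we impose the unramified condition.
This defines $H^1_f(\Q,X)$.
We write $H^1_{f^\perp}(\Q,X^\vee(1))$ for the Selmer group with the orthogonal local conditions.

The non-zero weights of $R_F$ are the $\pm w_r$ with $r\ne i,i+1$, and none lies in $[c,b]$.
Hence $M$ and $M^\vee$ each have $2n+1$ positive weights.
Complex conjugation has $2n+1$ independent fixed vectors on each.
The Greenberg--Wiles formula gives
\begin{equation}\label{eq:GW}
 \dim H^1_f(\Q,X)=\dim H^1_{f^\perp}(\Q,X^\vee(1))\qquad(X=\ov M,\ \ov M^\vee).
\end{equation}
The same holds for $\fs=\mathfrak{so}(\ov R_F)\simeq\wedge^2\ov R_F$, since complex conjugation has trace $\pm1$ on $R_F$ \cite{Taylor}.

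Let $\Gal^0\subset\Gal_\Q$ be the kernel of the map to $\ov\Gamma$.
The element $z$ acts on $\ov M$, $\ov M(1)$ and $\ov M^\vee(1)$ by three distinct scalars, none equal to $1$.
So restriction to $\Gal^0$ is injective on $H^1$ for these modules.

\subsection{A deformation of \texorpdfstring{$R_F$}{RF}}

The neighbouring Selmer group $H^1_f(\Q,\ov M)$ need not vanish.
We construct a deformation of $R_F$ along which it does not grow.

\begin{prop}\label{prop:deform}
Let $r=\dim H^1_f(\Q,\ov M)$, and let $N\ge1$ satisfy $p^N>r$.
There are Taylor--Wiles primes $\ell_1,\ell_2$ and a lift
\[
 R':\Gal_\Q\to\SO_{2n+1}\bigl(\cO[t]/((1+t)^{p^N}-1)\bigr)
\]
of $\ov R_F$ with the following properties.
It is Fontaine--Laffaille at $p$, has Taylor--Wiles shape at $\ell_1,\ell_2$, and is unramified elsewhere.
Moreover, the modules $M_s=(R'\bmod(\varpi,t^s))\otimes\ov A$ satisfy
\[
 \dim_\kappa H^1_f(\Q,M_{r+1})\le r.
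\]
\end{prop}

\begin{proof}
Put $\mathcal X=H^1_f(\Q,\ov M)$ and $\mathcal Y=H^1_{f^\perp}(\Q,\ov M^\vee(1))$.
Both have dimension $r$.
Let $e_g^*$ be the cocharacter of $\SO_{2n+1}$ dual to $e_g$, and let $\theta\in\fs$ be its derivative.

\emph{Choice of the primes.}
For $\sigma,\sigma'\in\Gal^0$ consider the bilinear form
\[
 [\sigma,\sigma'](x,y)=\langle\theta x(\sigma),y(\sigma')\rangle-\langle\theta x(\sigma'),y(\sigma)\rangle
\]
on $\mathcal X\times\mathcal Y$.
It has rank at most $8$, because $\theta$ has rank $4$ on $\ov M$.
The modules $\ov M$ and $\ov M^\vee(1)$ are absolutely irreducible and non-isomorphic.
So the values on $\Gal^0$ of bases of $\mathcal X$ and $\mathcal Y$ span $\ov M^r\oplus\ov M^\vee(1)^r$, and the forms above span all bilinear forms.
The determinant of a general linear combination of them is a non-zero polynomial of degree at most $8<p$ in each coefficient.
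Hence some integral combination $\sum a_s[\sigma_s,\sigma'_s]$ is non-degenerate.
Let $\tau$ be the corresponding product of powers of commutators in $\Gal^0$.

For $x\in\mathcal X$, let $\fe_x$ be the Lie algebra of $\ov M\rtimes\SO_{2n+1}$, with the adjoint action of $(x,\ov R_F,\ov A)$.
It is an extension of $\fs$ by $\ov M$.
We claim that each $y\in\mathcal Y$ lifts to a class $\tilde y\in H^1(\Q,\fe_x^\vee(1))$ unramified outside $p$.
The obstruction lies in $H^2(\Z[1/p],\fs(1))$.
It vanishes at $p$, because $H^0(\Q_p,\fs)\cdot x\subset H^1_f(\Q_p,\ov M)$ is orthogonal to $y$.
It then vanishes globally by Poitou--Tate duality and (3).
The element $\tau$ acts trivially on $\fe_x$, and the cocycle relation gives $\tilde y(\tau)\in\fs(1)$ and
\begin{equation}\label{eq:comm}
 \langle\theta,\tilde y(\tau)\rangle=\pm\sum a_s[\sigma_s,\sigma_s'](x,y).
\end{equation}

Lift $t_3$ to an element $\gamma$ of the commutator subgroup of $\Gal_\Q$.
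Choose distinct primes $\ell_1,\ell_2$ with Frobenius elements $\gamma$ and $\tau\gamma$ in a large finite extension.
We take this extension to contain $\zeta_{p^N}$ and to split $\ov\rho$, all $\fe_x$, all $\tilde y$, and all classes in $H^1(\Z[1/p],\fs(1))$.
Normalize generators $\iota_1,\iota_2$ of tame inertia at $\ell_1,\ell_2$ by the same root of unity $\zeta_{p^N}$.

\emph{Construction of $R'$.}
At $\ell_1$ and $\ell_2$, consider the lifts conjugate to diagonal ones with $\iota_1\mapsto e_g^*(1+t)$ and $\iota_2\mapsto e_g^*(1+t)^{-1}$.
These conditions are formally smooth, and their tangent spaces are the unramified classes.
The Fontaine--Laffaille condition for $\SO_{2n+1}$ is formally smooth with tangent space $H^1_f(\Q_p,\fs)$ \cite{Booher}.
The Selmer and dual Selmer groups vanish by (3) and \eqref{eq:GW}.
So there is a unique deformation $R'$ of this type.

Let $\xi\in H^1(\Q,\fs)$ describe $R'\bmod(\varpi,t^2)$.
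Every class in $H^1(\Z[1/p],\fs(1))$ has the same value on $\gamma$ and $\tau\gamma$.
By Poitou--Tate duality, there is a class which is trivial at $p$, is unramified outside $\ell_1\ell_2$, and takes the values $\theta,-\theta$ on $\iota_1,\iota_2$.
By (3) it equals $\xi$.

\emph{The Selmer group.}
By Lemma~\ref{lem:elements}(e), all local cohomology of $M_s$ at $\ell_1,\ell_2$ vanishes.
Suppose that $x\in\mathcal X$ lifts to $H^1_f(\Q,M_2)$.
The lift defines a class $\tilde\xi\in H^1(\Q,\fe_x)$ above $\xi$.
Since $\xi$ is trivial at $p$, the restriction of $\tilde\xi$ at $p$ comes from $H^1_f(\Q_p,\ov M)$, and is orthogonal to $\tilde y$.
The values of $\tilde\xi$ on $\iota_1,\iota_2$ are $\pm\tilde\theta$, where $\tilde\theta$ is the unique $\gamma$-invariant lift of $\theta$.
Global reciprocity gives
\[
 0=\langle\tilde\theta,\tilde y(\tau\gamma)-\tilde y(\gamma)\rangle=\langle\theta,\tilde y(\tau)\rangle
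\]
for all $y\in\mathcal Y$.
Thus $x=0$ by \eqref{eq:comm}.

Now a non-zero class in $H^1_f(\Q,M_{r+1})$ comes from a submodule $t^{r+1-s}M_{r+1}\simeq M_s$ with $s$ minimal.
Its image in $H^1_f(\Q,M_1)$ is non-zero, so $s=1$.
\end{proof}

\subsection{Lattices and extension classes}\label{subsec:lattice}

Let $\Gamma$ be the largest quotient of $\Gal_\Q$ which is an extension of $\ov\Gamma$ by a pro-$p$ group.
By the Schur--Zassenhaus theorem, $\ov T$ lifts to a subgroup $T\subset\Gamma$.
For $\ell\in\{q,q_0\}$, with $q$ admissible, we choose the decomposition group and a Frobenius element $\varphi_\ell$ so that the prime-to-$p$ part of $\varphi_\ell$ lies in $T$.
Let $\sigma_\ell$ generate the inertia group in $\Gamma$.

Let $(R_\pi)_{\pi\in\cP}$ be a finite family of semisimple representations into $\SO_{2g+1}(E)$.
We assume that they are crystalline with weights $0,\pm w_1,\dots,\pm w_g$, and that their semisimplified reductions are $\ov R$.
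They factor through $\Gamma$.
Let $\T\subset\prod_\pi\cO$ be the local $\cO$-algebra generated by their traces.

The centralizer $\Gamma_0$ of $z\in T$ surjects onto $\ov\Gamma$, and it preserves the three eigenspaces of $z$.
By Carayol's lemma, we may conjugate the $R_\pi$ so that $\Gamma_0$ maps into $\GL_2(\T)\times\SO_{2n+1}(\T)$, lifting $(\ov A,\ov R_F)$, with $T$ diagonal.
The image of $\T[\Gamma]$ then consists of all block matrices, with blocks of sizes $2,2n+1,2$, whose entries lie in
\[
 \begin{pmatrix}\T&C_1&C_2\\ B_1&\T&C_1\\ B_2&B_1&\T\end{pmatrix}.
\]
Here $B_s,C_s\subset\T[1/p]$ are finitely generated $\T$-modules, and the repetitions come from self-duality.
We have $B_1^2\subset B_2$ and $C_1^2\subset C_2$.

We recall the following from \cite[Proposition~1.5.1 and Theorems~1.5.5, 1.5.6]{BC}.
The ideal
\[
 I=B_1C_1+B_2C_2
\]
is proper.
It is the smallest ideal modulo which the trace is a sum of traces of lifts of $\ov A$, $\ov R_F$ and $\ov A^\vee$.
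These lifts are unique, and they are the diagonal blocks.
Let $D$ be one of the modules
\[
 B_1/B_2C_1,\qquad C_1/B_1C_2,\qquad B_2/B_1^2,\qquad C_2/C_1^2,
\]
and let $J\supset I$ be an ideal of finite index.
Applying a homomorphism $D\to\T/J$ to the corresponding block embeds $\Hom_\T(D,\T/J)$ in the group of extensions between two diagonal blocks modulo $J$.
These extensions are subquotients of lattices in sums of the $R_\pi$.
Their classes therefore lie in $H^1_f$ at $p$.

For $J$ maximal, the coefficient modules in the four cases are $\ov M^\vee$, $\ov M$, $\ov\omega^{-m}$ and $\ov\omega^m$.
Indeed, orthogonality puts the symmetric part of a corner block in $B_1^2$ or $C_1^2$.

\begin{lem}\label{lem:spin}
\leavevmode
\begin{enumerate}
\item[(a)] Each $R_\pi$ lifts to $\rho_\pi:\Gamma\to\wh G(E)$ with similitude $\omega^{-w}$, in such a way that $\Gamma_0$ maps into $\wh M(\T)$ and lifts $\ov\rho$.
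The image of $\T[\Gamma]$ in the spin representation contains
\begin{gather*}
 B_1\Hom(V_+,V_0),\qquad B_1\Hom(V_0,V_-),\\
 B_2\Hom(V_+,V_-),\qquad C_2\Hom(V_-,V_+).
\end{gather*}
\item[(b)] The Zariski closure $\wh H_\pi$ of $\rho_\pi(\Gamma)Z(\wh G)$ is one of three connected groups: $\wh M$, the group generated by $\wh M$ and the root groups of $\pm\beta$, or $\wh G$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For a single $\pi$, conjugation by a central element of $\wh M$ puts all off-diagonal entries in the maximal ideal, after enlarging $E$.
Then $R_\pi$ reduces to $\ov R$.
The map $\wh G\to\SO_{2g+1}\times\mathbb G_m$ is \'etale, so there is a unique lift $\rho_\pi$ reducing to $\ov\rho$.
Undo the conjugation.
By uniqueness, $\Gamma_0$ maps into $\wh M(\T)$.

The spin image of $\T[\Gamma]$ therefore has the same block shape as above, with modules $B'_s,C'_s$.
The standard representation is a direct summand of $\End(V)$ over $\Z[1/2]$.
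Comparing entries gives $B_1\subset B_1'+B_2'C_1'=B_1'$ and $B_2\subset B_2'+(B_1')^2=B_2'$.
Likewise $C_2\subset C_2'$.

(b) Let $\gamma$ be a root of $\wh M$.
The centralizer of $T\cap\ker\gamma$ in $\Gamma_0$ maps into the Levi subgroup with roots $\pm\gamma$.
Its image in $\mathrm{PGL}_2(E)$ has $\mathrm{PSL}_2(\F_p)$ as a subquotient, so it is Zariski dense.
Hence $\wh H_\pi$ contains the derived group of $\wh M$.
The weights of that group on the standard representation are not distinct, whereas the Hodge--Tate cocharacter lies in $\wh H_\pi$ and has distinct weights.
So $\wh H_\pi$ has maximal rank.
Its centralizer of the torus of the derived group is normalized by, and contains, the regular element $\rho_\pi(t_1)$.
Thus $\wh H_\pi\supset\wh T$, and $\wh H_\pi\supset\wh M$.

The component group is a subquotient of the Weyl group, so its order is prime to $p$.
As $\Gamma$ is generated by $\Gamma_0$ and a normal pro-$p$ subgroup, $\wh H_\pi$ is connected.
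It is reductive.
Finally, $\mathrm{Lie}\,\wh G/\mathrm{Lie}\,\wh M$ is a sum of four non-isomorphic irreducible $\wh M$-modules, two of which are the root spaces of $\pm\beta$.
The other two generate the derived algebra of $\mathrm{Lie}\,\wh G$.
\end{proof}

In the three cases of (b) we call $\pi$ \emph{Eisenstein}, \emph{endoscopic} or \emph{stable}.
The irreducible constituents of $V$ are, respectively,
\[
 V_+,\ V_0,\ V_-;\qquad V_+\oplus V_-,\ V_0;\qquad V.
\]
For $\cP=\{\pi\}$, each of the conditions $B_2=0$ and $C_2=0$ is equivalent to $\pi$ being Eisenstein.
The condition $B_1\ne0$ is equivalent to $\pi$ being stable.

We call $\pi$ \emph{good} if inertia acts unipotently at $q$ and $q_0$, and every other ramified prime different from $p$ is a Taylor--Wiles prime at which $R_\pi$ has Taylor--Wiles shape.
For good $\pi$, the matrices $\rho_\pi(\varphi_q)$ and $\rho_\pi(\varphi_{q_0})$ are diagonal.
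The tame relation shows that $\rho_\pi(\sigma_q)$ lies in the root group of $-e_1$.
It also shows that $\rho_\pi(\sigma_{q_0})$ lies in the root group of $\beta$ or of $-\beta$.
If $\rho_\pi(\sigma_{q_0})\ne1$, we call this root the \emph{direction} of $\pi$.

\begin{lem}\label{lem:corner}
Assume that all $\pi\in\cP$ are good.
If none has direction $-\beta$, then $B_2=B_1^2$.
If none has direction $\beta$, then $C_2$ is a cyclic $\T$-module.
\end{lem}

\begin{proof}
The residual classes in $H^1(\Q,\ov\omega^{\mp m})$ given by the corner blocks are unramified at $q$, by the form of $\rho_\pi(\sigma_q)$.
They are unramified at Taylor--Wiles primes, because $\alpha^{\pm1}$ are not eigenvalues of $\ov A(t_3)$.
They are unramified at $q_0$ by hypothesis.

By \eqref{eq:FL}, a class in $H^1_f(\Q,\ov\omega^{-m})$ is split at $p$.
Since $p\nmid\zeta(-m)$, it is zero by Herbrand's theorem.
The second half of (4) gives $H^2(\Z[1/p],\ov\omega^m)=0$.
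Since $m$ is odd, $H^1(\Z[1/p],\ov\omega^m)$ has dimension one.
Nakayama's lemma now gives $B_2=B_1^2$ in the first case, and shows that $C_2/C_1^2$ is cyclic in the second.
\end{proof}

\begin{rem}\label{rem:corner}
The second assertion is to be read modulo $C_1^2$, as in the proof: there is $c_2\in C_2$ with
\begin{equation}\label{eq:c2}
 C_2=\T c_2+C_1^2.
\end{equation}
Only \eqref{eq:c2} is proved, and only \eqref{eq:c2} is used below.
\end{rem}

\section{Cohomology of Siegel modular varieties}\label{sec:coh}

\subsection{Boundary cohomology}

Let $\Sh_U$ be the Siegel modular stack of level $U\subset\GSp_g(\wh\Z)$, of dimension $d=g(g+1)/2$.
We assume that $U$ is maximal at $p$ and contains the centre of $\GSp_g(\wh\Z)$.
Let $\cV$ be the $\cO$-local system of highest weight $(k_r-g-1)_r$, normalized to be pure of weight $w-d$.
Statements for neat levels apply to $\Sh_U$, because it has a neat Galois cover of degree prime to $p$.

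Let $\fm$ be a maximal ideal of the spherical Hecke algebra of $\GSp_g$ away from a finite set of primes.
We assume that its Satake parameters map to the classes of $\ov R(\Frob_\ell)$ in $\SO_{2g+1}$.
Put
\[
 H(U)=H^d(\Sh_{U,\ov\Q},\cV)_\fm,\qquad \ov H(U)=H^d(\Sh_{U,\ov\Q},\cV/\varpi)_\fm.
\]
Let $L(U)\subset H(U)$ be the image of the cohomology with compact support.

We use the vanishing theorem of Yang--Zhu \cite[Theorem~1.5]{YZ}.
Suppose that $p>2g$, and localize at a Satake parameter at an odd unramified prime $\ell$ on which no root takes the value $\ell$.
Then mod $p$ cohomology vanishes below degree $d$, and mod $p$ cohomology with compact support vanishes above degree $d$.
By Lemma~\ref{lem:elements}(d), this applies to $\fm$.
It extends to local systems by the Hochschild--Serre spectral sequence for a cover of $p$-power level.

\begin{lem}\label{lem:boundary}
The modules $H(U)$ and $H(U)/L(U)$ are torsion-free, and $\ov H(U)=H(U)/\varpi$.
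Every eigensystem $\pi$ in $H(U)$ has a representation $R_\pi$ as in Subsection~\ref{subsec:lattice}.
The eigensystems in $H(U)/L(U)$ are Eisenstein.
No eigensystem in the discrete spectrum is Eisenstein; in particular none in $L(U)$ is.
\end{lem}

\begin{proof}
Consider the stratum of the Borel--Serre boundary attached to a Levi subgroup $\prod\GL_{a_s}\times\GSp_{n'}$.
If $\fm$ occurs in its cohomology, then it comes from a mod $p$ eigensystem of the Levi subgroup; see \cite[\S3]{NT}.
By \cite{Scholze}, we then have $\ov R=r_0\oplus\bigoplus(r_s\oplus r_s^\vee)$ with $\dim r_s=a_s$.
The constituents of $\ov R$ force the Levi subgroup to be $\GL_2\times\GSp_n$, with $r_0$ and $r_1$ irreducible.

By the same argument, these eigensystems do not occur in the boundary of either factor.
The vanishing theorem for $\GSp_n$ now shows that the localized cohomology of the Levi subgroup lies in the single degree $1+n(n+1)/2$, for all torsion coefficients.
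With torsion-free coefficients it is therefore torsion-free.
The cohomology of the unipotent radical with values in $\cV$ is torsion-free, by the integral form of Kostant's theorem for $p$-small weights \cite{PT}.
So the localized boundary cohomology is torsion-free in every degree.
It agrees with that of $\Sh_U$ in degree $d+1$, and the first assertions follow.

A boundary eigensystem in characteristic zero comes from cusp forms on $\GL_2\times\GSp_n$, so it is Eisenstein.
Let $\pi$ be discrete.
Its Arthur parameter \cite{Arthur} has trivial $\SL_2$-factor, by Lemma~\ref{lem:elements}(d).
Hence $R_\pi$ exists, is crystalline, is pure of weight zero, and is compatible with the local parameters away from $p$; see \cite[\S8.2]{CL}, \cite[\S2.1]{BLGGT} and \cite{Caraiani}.
On the other hand, an Eisenstein $R_\pi$ has a summand lifting $\ov A$.
Its determinant has Hodge--Tate weight congruent to $m$ modulo $p-1$, and hence equal to $m$.
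This contradicts purity of weight zero.
\end{proof}

\subsection{The Galois action}

The weights $\nu$ of $V$ restrict to distinct characters of $T$.
Let $\varepsilon_\nu\in\cO[T]$ be the corresponding idempotents.

\begin{prop}\label{prop:galois}
After twisting the Galois action by a quadratic character depending only on $\fm$, the following hold.
\begin{enumerate}
\item[(a)] Every irreducible subquotient of the generalized $\pi$-eigenspace of $H(U)[1/p]$ is a constituent of $V\circ\rho_\pi$.
\item[(b)] If $\pi$ is Eisenstein, only $V_-$ occurs.
\item[(c)] For $\gamma\in\Gamma$, the operator $\varepsilon_\nu\gamma\varepsilon_\nu$ acts on the $\pi$-eigenspace of $\varepsilon_\nu L(U)$ by the $(\nu,\nu)$-entry of $V(\rho_\pi(\gamma))$.
\end{enumerate}
\end{prop}

\begin{proof}
The normalized Satake parameter of $\pi$ at $\ell$ is $\pm\rho_\pi(\Frob_\ell)$.
For $x\in\wh G$, let $P_x$ be the characteristic polynomial of $V(x)$.
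Let $W$ be a Galois subquotient on which the Hecke algebra acts through $\pi$.
Let $\cG\subset\wh H_\pi\times\GL(W)$ be the Zariski closure of the group generated by $\Gal_\Q$ and the scalars.
The congruence relation \cite[Chapter~VII]{FC} and the Chebotarev density theorem give
\begin{equation}\label{eq:ES}
 P_x(y)P_{-x}(y)=0\qquad\text{for all }(x,y)\in\cG.
\end{equation}

(a) Let $W$ be irreducible.
The kernel of $\cG\to\wh H_\pi$ is reductive, and its elements have eigenvalues $\pm1$.
It is thus a finite group of exponent at most two.
As $\wh H_\pi$ is connected, this kernel is central, and $W$ is irreducible under $\cG^\circ$.
By \eqref{eq:ES}, the weights of $W$ are weights of $V$.
Since $V$ is minuscule, $W$ is a constituent of $V$ twisted by a quadratic character $\eta$.

Suppose that no two eigenvalues of $V(\ov\rho(\Frob_\ell))$ are opposite.
Then the congruence relation modulo $\varpi$ determines $\eta(\Frob_\ell)$ in terms of $\fm$.
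So the product of two such characters is trivial on $\Gal^0$ and on $t_1$.
It is unramified outside $p$ and trivial at a primitive root, and hence it is trivial.
This proves (a), and shows that the twisted action factors through $\Gamma$.

(b) The cohomology has Frobenius weights at least $w$.
Its part of weight $w$ is the image of the intersection cohomology of the minimal compactification.
By Zucker's conjecture, proved by Looijenga and Saper--Stern, that part involves only discrete eigensystems.
For Eisenstein $\pi$, the constituents $V_+,V_0,V_-$ have weights $w-m,w,w+m$, by the determinant calculation in Lemma~\ref{lem:boundary}.

(c) Let $W$ be the whole $\pi$-eigenspace of $L(U)[1/p]$.
By (a), the kernel of $\cG\to\wh H_\pi$ is unipotent.
So $\cG$ is connected and has a maximal torus which contains the image of $T$ and maps isomorphically to $\wh T$.
Choose a cocharacter $\lambda$ of this torus which pairs to zero with $\nu$, and positively with the other weights of $V$.
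Let $\gamma\in\cG$ have $(\nu,\nu)$-entry $a$ on $V$.
Apply \eqref{eq:ES} to $\lambda(s)\gamma$ and let $s\to0$.
We find that $\varepsilon_\nu\gamma\varepsilon_\nu$ is killed by $X^{2^{g+1}-2}(X^2-a^2)$.
By (a), its only eigenvalue on $\varepsilon_\nu W$ is $a$.
So it is the scalar $a$ if $a\ne0$, and the general case follows by density.
\end{proof}

We make this twist from now on.
For a $\Gamma$-module $X$, put $X_\nu=\varepsilon_\nu X$.
We write $X_+,X_0,X_-$ for the sums over the weights of $V_+,V_0,V_-$.
The last two results give
\begin{equation}\label{eq:nocusp}
 L(U)_+=H(U)_+,\qquad L(U)=0\iff H(U)=H(U)_-.
\end{equation}

\subsection{Monodromy at the auxiliary primes}

Let $\ell\ne p$ be odd, and let $\bI\subset\bK=\GSp_g(\Z_\ell)$ be an Iwahori subgroup.
On the stack of unipotent Langlands parameters for $\Q_\ell$ over $\ov\F_p$, let $\cS_\bI$ be the coherent Springer sheaf.
It is the direct image of the structure sheaf of the stack of parameters valued in a Borel subgroup with unipotent inertia.
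Let $\cS_\bK$ be the structure sheaf of the unramified locus.
We regard $V$ as a vector bundle with its tautological action of the Weil group.

\begin{thm}[Zhu, Yang--Zhu]\label{thm:YZ}
Let $p>2g$, and let $U^\ell$ be a neat level away from $\ell$.
\begin{enumerate}
\item[(a)] The fully faithful unipotent Langlands functor sends $\text{\rm c-Ind}_J^{\GSp_g(\Q_\ell)}\ov\F_p$ to $\cS_J$, for $J=\bI,\bK$.
In particular $\End(\cS_\bI)$ is the Iwahori--Hecke algebra.
Its centre acts through the class functions of Frobenius.
\item[(b)] There is an ind-coherent sheaf $\mathfrak I$ with an action of the Hecke algebra of $U^\ell$, and there are isomorphisms
\[
 R\Gamma_c(\Sh_{U^\ell J,\ov\Q},\ov\F_p)(d/2)[d]\simeq R\Hom(V\otimes\cS_J,\mathfrak I)\qquad(J=\bI,\bK)
\]
compatible with the Hecke and Weil group actions.
\end{enumerate}
\end{thm}

For (a), see \cite[\S1.2 and Corollary~1.9]{Zhu}.
Part (b) for $\bI$ is \cite[Theorem~1.10]{YZ}.
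It is obtained by base change in the Cartesian square of \cite{DHKZ}, which expresses the special fibre in terms of the Igusa stack.
That square holds at every parahoric level with the same Igusa stack, and the same base change gives the case $J=\bK$.

Now let $\ell\in\{q,q_0\}$ and $\phi=\pm\ov\rho(\varphi_\ell)\in\wh T(\kappa)$.
Let $\cH_\phi$ be the Iwahori--Hecke algebra over $\cO$, completed at the central character $\phi$.
Here central characters are normalized as in the congruence relation for the twisted Galois action.
A subscript $\phi$ denotes localization.
We write $X[\nu]$ for the generalized eigenspace of $\varphi_\ell$ with residual eigenvalue $\nu(\phi)$.

For $\ell=q$, the index $[\bK:\bI]$ is prime to $p$.
So the trivial and sign characters of the finite Hecke algebra define idempotents $e_\bK$ and $e'$.
In $\cH_\phi$, the four modules $e_\bK\cH_\phi e_\bK$, $e'\cH_\phi e'$, $e'\cH_\phi e_\bK$, $e_\bK\cH_\phi e'$ are free of rank one over the centre.
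The composites of generators of the last two are $\prod_\gamma(1-q^{-1}\gamma)$ up to a unit, where $\gamma$ runs over the roots.
Only the factor $\gamma=e_1$ is a non-unit.
We may thus choose generators $u\in e'\cH_\phi e_\bK$ and $v\in e_\bK\cH_\phi e'$ with
\begin{equation}\label{eq:uv}
 uv=(e_1-q)e'.
\end{equation}

\begin{prop}\label{prop:mazur}
Let $e\in\cH_\phi$ be a primitive idempotent, and take $e=e'$ if $\ell=q$.
There is a root $\gamma$ with $\gamma(\phi)=\ell^{-1}$, independent of $U^\ell$, with the following property.
Whenever $\nu$ and $\nu+\gamma$ are weights of $V$, there is an exact sequence
\begin{equation}\label{eq:mazur}
 0\to\ov H(U^\ell\bK)_\phi[\nu]\to e\ov H(U^\ell\bI)_\phi[\nu]\xrightarrow{\ \sigma_\ell-1\ }e\ov H(U^\ell\bI)_\phi[\nu+\gamma].
\end{equation}
If $\ell=q$, then $\gamma=-e_1$, the map $u$ is injective on $e_\bK\ov H(U^q\bI)_\phi[\nu]$, and
\[
 v:e'L(U^q\bI)_\phi[\nu+\gamma]\to e_\bK L(U^q\bI)_\phi[\nu+\gamma]
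\]
is surjective.
\end{prop}

\begin{proof}
First take constant coefficients and a neat level.
By Poincar\'e duality, Theorem~\ref{thm:YZ} gives an exact covariant functor $\Psi$ such that $\Psi(V\otimes\cS_J)$ computes the cohomology without supports, localized at $\fm$ and $\phi$.
It depends only on the completion of a sheaf along the fibre over $\phi$.

The centralizer of $\phi$ is $\wh T$.
After completion we may therefore take Frobenius in $\wh T$, and $V$ splits into line bundles $(\nu)$.
Let $\mathcal R$ be the completed local ring of $\wh T$ at $\phi$.
Then $\cS_\bK=\mathcal R$, and $\cS_\bI$ has one summand for each Borel subgroup containing $\wh T$.
The equation $\mathrm{Ad}(\Frob)N=\ell^{-1}N$ kills the coordinate of $N$ at every root $\gamma$ with $\gamma(\phi)\ne\ell^{-1}$.
The remaining roots are $-e_1$ for $q$, and $\pm\beta$ for $q_0$.
A Borel subgroup contains at most one of them.
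So each summand is either $\mathcal R$ or
\[
 Z_\gamma=\mathcal R[y]/(xy),\qquad x=\gamma-\ell^{-1}.
\]
The first kind occurs only for $q$, and there it corresponds to $e_\bK$.
By \eqref{eq:uv}, the idempotent $e'$ is not equivalent to $e_\bK$.
Hence $e\cS_\bI\simeq Z_\gamma$ for some $\gamma$ in both cases.

On $V\otimes Z_\gamma$, the operator $\sigma_\ell-1$ is a unit multiple of $y:Z_\gamma(\nu)\to Z_\gamma(\nu+\gamma)$.
There are exact sequences
\begin{gather*}
 0\to\mathcal R(\nu)\xrightarrow{x}Z_\gamma(\nu)\to(Z_\gamma/x)(\nu)\to0,\\
 0\to(Z_\gamma/x)(\nu)\xrightarrow{y}Z_\gamma(\nu+\gamma)\to\mathcal R(\nu+\gamma)\to0.
\end{gather*}
By the vanishing theorem, $\Psi$ takes the summands of $V\otimes\cS_J$ to complexes in degrees at least $d$.
The second sequence shows that the same is true of $(Z_\gamma/x)(\nu)$, and that its $H^d$ injects into that of $Z_\gamma(\nu+\gamma)$.
The first sequence then gives \eqref{eq:mazur}.
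For $\ell=q$, the map $x$ goes between two summands of $\cS_\bI$.
It is therefore a multiple of $u$, and so $u$ is injective.

To pass to $\cV/\varpi$, take a neat Galois cover of level prime to $\ell$ which trivializes it.
Since $d$ is the lowest degree, $\ov H$ is obtained from $H^d$ of the cover by tensoring with the coefficient module and taking invariants.
This operation is left exact.

Finally, apply the injectivity of $u$ to the dual maximal ideal and the dual local system.
Poincar\'e duality exchanges $u$ with $v$, and it exchanges the roles of $\nu$ and $\nu+\gamma$.
So $v$ is surjective on the $[\nu+\gamma]$-part of $H_c^d$ modulo $\varpi$.
Since $H_c^{d+1}$ vanishes, Nakayama's lemma gives the same over $\cO$, and hence on the quotient $L$.
\end{proof}

The proof also shows that every eigenvalue of $\varphi_\ell$ on $\ov H_\phi$ has the form $\nu(\phi)$.
For $\ell=q$, comparison with Proposition~\ref{prop:galois} shows that only $\phi=+\ov\rho(\varphi_q)$ occurs in $L$, and then $X[\nu]=X_\nu$.
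Moreover, every primitive idempotent at $q$ is equivalent to $e_\bK$ or $e'$.
For $\ell=q_0$, the spaces $X[\nu]$ in the middle of \eqref{eq:mazur} add up to either $X_+$ or $X_-$.
We call $+$ or $-$ the \emph{sign} of $e$ accordingly.

\subsection{Taylor--Wiles level structures}

Let $\ell$ be a Taylor--Wiles prime.
Let $U_0(\ell)\subset\bK$ be the stabilizer of a line modulo $\ell$, and let $a$ be its character on that line.
Let $U_1(\ell)$ be the kernel of $a^2/\mathrm{sim}$, with values in the maximal $p$-quotient $\Delta_\ell$ of $\F_\ell^\times$.
Let $\mathbf U_\ell$ be the usual contracting Hecke operator at this level, attached to the cocharacter $e_g$.

Let $S$ be a set consisting of Taylor--Wiles primes and possibly $q$ and $q_0$.
Take the level which is $U_1(\ell)$ at the Taylor--Wiles primes in $S$, Iwahori at the other primes in $S$, and maximal elsewhere.
We write $H(S)$ and $L(S)$ for the summands of its cohomology on which every $\mathbf U_\ell-\alpha$ is topologically nilpotent.

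\begin{lem}\label{lem:TW}
Every eigensystem in $L(S)$ is good.
If $L(S)=0$ and $\ell$ is a Taylor--Wiles prime, then $L(S\cup\{\ell\})=0$.
\end{lem}

\begin{proof}
This is the usual argument; compare \cite{GT} for $g=2$.
At Iwahori level, inertia is unipotent.
At a Taylor--Wiles prime, the Jacquet module for the Klingen parabolic subgroup has a constituent $\psi\boxtimes\pi'$ with $\pi'$ unramified and $\psi(\ell)\equiv\alpha$.
Since $\alpha$ is a simple eigenvalue and $\ell\equiv1\pmod p$, the induced representation is irreducible.
Its parameter has Taylor--Wiles shape.

By \eqref{eq:nocusp}, the second assertion concerns the summand $\ov H_+\oplus\ov H_0$.
Suppose that it is non-zero at level $U_1(\ell)$.
Taking $\Delta_\ell$-invariants shows that its $\alpha$-part is non-zero at level $U_0(\ell)$.
Let $X$ be this summand at Iwahori level.
The Iwahori--Hecke algebra modulo $\varpi$ is the group algebra of $X^*(\wh T)\rtimes\mathcal W$, where $\mathcal W$ is the Weyl group.
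Decompose $X=\bigoplus X_s$ over the points $s\in\wh T(\kappa)$.
Each $s$ that occurs has the same standard eigenvalues as $t_3$.

Let $\mathcal W'$ be the stabilizer of $e_g$.
In each $\mathcal W$-orbit, the points with $e_g(s)=\alpha$ form one $\mathcal W'$-orbit, and their stabilizers $\mathcal W_s$ lie in $\mathcal W'$.
So $X^{\mathcal W}$ and the $\alpha$-part of $X^{\mathcal W'}$ are both isomorphic to the sum of the $X_s^{\mathcal W_s}$ over representatives $s$.
The summand is therefore non-zero at maximal level.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{An endoscopic cusp form}\label{subsec:seed}

By \eqref{eq:q0} and \cite[Theorem~1.1]{DF}, there is a cusp eigenform $h$ of weight $m+1$ for $\Gamma_0(q_0)$ with $a(\ell;h)\equiv1+\ell^m$ for $\ell\ne q_0$.
It is new, because $p\nmid\zeta(-m)$.
Let $\cO_0$ be a coefficient ring for $f$, $F$ and $h$, with uniformizer $\varpi_0$.

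Let $r=\dim H^1_f(\Q,\ov M)$.
Choose $N$ so large that $t=\zeta_{p^N}-1$ satisfies $t^{r+1}\mid\varpi_0$.
Apply Proposition~\ref{prop:deform} over $\cO_0$, put $\Sigma=\{\ell_1,\ell_2\}$, and specialize $R'$ at this value of $t$.
Enlarge the coefficient ring to $\cO\ni t$, and put $\fa=t^{r+1}\cO$.
The ring $\cO/\fa$ is free over $(\cO_0/\varpi_0)[t]/(t^{r+1})$.
Hence
\begin{equation}\label{eq:small}
 \#H^1_f(\Q,R'\otimes A\otimes\cO/\fa)\le\#(\cO/t^r).
\end{equation}

The representation $R'$ is a Fontaine--Laffaille lift of $\ov R_F$.
By \cite[Theorem~4.2.1]{BLGGT} and quadratic base change, it comes from a self-dual cuspidal representation $\Pi'$ of $\GL_{2n+1}$ over $\Q$.
Let $f\boxtimes h$ be the cuspidal representation of $\GL_4$ constructed in \cite{Ram}.
It is orthogonal, with infinitesimal character $\{\pm b,\pm c\}$.
Thus $\Pi'\boxplus(f\boxtimes h)$ is a discrete generic parameter for $\Sp_g$.

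By Arthur's multiplicity formula \cite[Theorem~1.5.2]{Arthur}, the member of its packet whose local characters are all trivial is automorphic.
It is a discrete series at infinity, and hence it is cuspidal.
At $q_0$ it is induced from an unramified twist of the Steinberg representation of $\GL_2$ and unramified characters.
At $\ell_1,\ell_2$ it is a principal series of Taylor--Wiles shape.
Elsewhere it is unramified.
So, for a suitable $\fm$, it gives an eigensystem $\pi_1$ in $L(\Sigma\cup\{q_0\})$ with
\[
 R_{\pi_1}=R'\oplus(\rho_f\otimes\rho_h)(b).
\]
We fix this $\fm$.

\begin{lem}\label{lem:seed}
The eigensystem $\pi_1$ has direction $-\beta$.
Every irreducible constituent of its eigenspace is $V_+\oplus V_-$.
\end{lem}

\begin{proof}
As $\pi_1$ is endoscopic, it has $B_1=0$ and $B_2\ne0$.
Lemma~\ref{lem:corner} gives the first assertion.

The other possible constituent is $V_0$, the tensor product of $\rho_f$ with a spin lift of $R'$.
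It has $-w$ as a Hodge--Tate weight.
If it occurred, the Hodge--Tate decomposition \cite[Chapter~VI]{FC} would give a holomorphic cusp form of weight $\bk$ and this level with parameter $\Pi'\boxplus(f\boxtimes h)$.
Its local characters are trivial at the unramified primes.
They are also trivial at $q_0,\ell_1,\ell_2$, where the component groups are trivial.
Since $b$ and $c$ are adjacent among the $w_r$, the character of the holomorphic discrete series is non-trivial; see \cite[\S8.5.1]{CL}.
This contradicts the multiplicity formula.
\end{proof}

\subsection{Congruences of local origin}

\begin{prop}\label{prop:raise}
If $q$ is admissible, then $L(\{q\})\ne0$.
\end{prop}

\begin{proof}
Suppose that $L(\{q\})=0$.
By Lemma~\ref{lem:TW} and \eqref{eq:nocusp}, the modules $H(\Sigma)$ and $H(\Sigma\cup\{q\})$ are Eisenstein and equal to their minus parts.
Choose a central character $\phi$ at $q_0$ and a primitive idempotent $e\in\cH_\phi$ which does not kill the $\pi_1$-eigenspace.

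\emph{Step 1: the sign of $e$ is $+$.}
Suppose that it is $-$, and let $s$ be the rank of $H(\Sigma)_\phi$.
By \eqref{eq:mazur}, the kernel of $\sigma_{q_0}-1$ on $eH(\Sigma\cup\{q_0\})_-$ has rank at most $s$.

For an Eisenstein eigensystem, the value of $\beta$ on the Satake parameter at $q_0$ has absolute value $q_0^{-m}$, and $m>1$.
No other root except $-\beta$ takes the value $q_0^{\pm1}$ even modulo $\varpi$.
So the unramified principal series is irreducible, and $e$ does not kill it.
The classes coming from level $\Sigma$ therefore contribute at least $s$ to the rank of the kernel.
By Lemma~\ref{lem:seed}, the minus part of an irreducible subrepresentation of the $\pi_1$-eigenspace contributes as well.
This is a contradiction.

\emph{Step 2: both halves of Ihara's lemma hold.}
Put $L=eL(\Sigma\cup\{q,q_0\})$.
Fix a weight $\nu$ of $V_+$, and put
\[
 \nu'=\nu-\beta,\qquad Y=L_\nu,\qquad \mathcal N=\varepsilon_{\nu'}(\sigma_{q_0}-1)\varepsilon_\nu.
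\]
Since $H(\Sigma\cup\{q\})_+=0$, Step~1 and \eqref{eq:mazur} show that $\mathcal N:Y\to L_{\nu'}$ is injective modulo $\varpi$.
The two modules have the same rank, by Proposition~\ref{prop:galois}(a).
Thus $\mathcal N$ is an isomorphism.
It commutes with the Hecke algebra at $q$.

Both $\nu-e_1$ and $\nu'+e_1$ are weights of $V$.
By Proposition~\ref{prop:mazur} at $q$, the map $u$ is injective modulo $\varpi$ on $Y$, and $v$ is surjective on $L_{\nu'}$.
Transporting the second statement by $\mathcal N$, we obtain
\begin{equation}\label{eq:ihara}
 \begin{gathered}
 u:e_\bK Y\to e'Y\ \text{ is injective with torsion-free cokernel},\\
 v:e'Y\to e_\bK Y\ \text{ is surjective}.
 \end{gathered}
\end{equation}

Let $\cP$ be the set of eigensystems occurring in $Y$, and use the notation of Subsection~\ref{subsec:lattice}.
The Hecke algebra acts semisimply on $L[1/p]$, so $\T[\Gamma]$ acts on the intersection of $L$ with the sum of these eigenspaces.
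By Lemma~\ref{lem:seed}, $\pi_1$ occurs in $e_\bK Y$.
Since $\mathcal N$ is injective, every $\pi\in\cP$ has direction $-\beta$.
Let $y\in B_2$ be the $(\nu',\nu)$-entry of $\sigma_{q_0}$ on $V$.
Up to sign, it is the coordinate of $\sigma_{q_0}$ in the root group.

\emph{Step 3: the element $x=e_1(\varphi_q)-q$ of $\T$ lies in $I$.}
Let $A'$ be the first diagonal block modulo $I$.
It is Fontaine--Laffaille at $p$, and it is unramified elsewhere because all $\pi$ are good.
The character $\omega^{-m}\det A'$ is then everywhere unramified, and hence trivial.
The tame relation at $q_0$ gives $\beta(\varphi_{q_0})=q_0$ in $\T$.
So $q_0^{-m}\equiv q_0\pmod I$, and $p\in I$ by \eqref{eq:q0}.
Therefore $A'(-b)$ is a specialization of $\rho_f^{\rm univ}\bmod p$.
By admissibility, $A'(\varphi_q)$ has order prime to $p$.
Its eigenvalues thus lie in $\kappa\subset\T/I$, and the first one is $q$.

\emph{Step 4: a nearly principal ideal.}
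Let $c_2$ be as in \eqref{eq:c2}, and put $D=C_1/B_1C_2$.
Modulo $\fa$, the trace of $R_{\pi_1}$ is that of $A\oplus R'\oplus A^\vee$.
Hence $\pi_1(I)\subset\fa$, and $\Hom_\T(D,\cO/\fa)$ embeds in $H^1(\Q,R'\otimes A\otimes\cO/\fa)$.
At each of $q,q_0,\ell_1,\ell_2$, the group $H^1(\Q_\ell,\ov M)$ vanishes, because neither $1$ nor $\ell^{-1}$ is an eigenvalue of Frobenius on $\ov M$.
So the image lies in the Selmer group.
By \eqref{eq:small}, the Fitting ideal of $D\otimes_{\T}\cO/\fa$ contains $t^r$.

We pass from $D$ to $D'=C_1/B_1c_2$.
By \eqref{eq:c2}, the kernel of $D'\to D$ is generated by $B_1C_1^2\subset IC_1$.
Thus $D'/ID'=D/ID$.
Since Fitting ideals commute with base change, there is $\delta_0\in\Fitt_\T(D')$ with
\begin{equation}\label{eq:delta0}
 \pi_1(\delta_0)\notin\fa.
\end{equation}
It satisfies $\delta_0C_1\subset B_1c_2$.
Put $J=B_2c_2$.
By \eqref{eq:c2} we have $I=B_1C_1+J+B_2C_1^2$.
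Since $B_1^2\subset B_2$ and $B_1C_1\subset\T$, it follows that
\[
 \delta_0I\subset B_1^2c_2+J+B_2B_1C_1c_2\subset J.
\]

Put $Q=yc_2\in I$.
We claim that $JY\subset QY$.
Let $b_2\in B_2$.
By Lemma~\ref{lem:spin}(a), there are elements
\[
 \mathbf b\in\varepsilon_{\nu'}\T[\Gamma]\varepsilon_\nu,\qquad
 \mathbf c\in\varepsilon_\nu\T[\Gamma]\varepsilon_{\nu'}
\]
whose matrix entries on $V$ are $b_2$ and $c_2$.
By Proposition~\ref{prop:galois}(c), the products $\mathbf{cb}$ and $\mathbf c\mathcal N$ act on $Y$ as $b_2c_2$ and $Q$.
Therefore
\[
 b_2c_2Y=\mathbf{cb}Y\subset\mathbf cL_{\nu'}=\mathbf c\mathcal NY=QY.
\]
Together with Step~3, this gives $\delta_0xY\subset QY$.

We may also assume that $\pi(Q)\ne0$ for every $\pi\in\cP$.
Indeed, $\pi(y)\ne0$ and $\pi(C_2)\ne0$.
By Nakayama's lemma, \eqref{eq:c2} is unaffected if we add to $c_2$ an element of $\varpi C_2$, so $c_2$ can be chosen with no zero component.

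\emph{Step 5: the contradiction.}
By local--global compatibility, the central element $e_1-q$ of \eqref{eq:uv} acts on $Y$ as $x$.
Using the surjectivity of $v$, we find
\[
 \delta_0\,u(e_\bK Y)=\delta_0\,uv(e'Y)=\delta_0x\,e'Y\subset Q\,e'Y.
\]
The element $Q$ is invertible in $\T[1/p]$.
Since $u$ is injective with torsion-free cokernel, it follows that $\delta_0e_\bK Y\subset Qe_\bK Y$.
So $\delta_0/Q$ preserves a lattice in which $\pi_1$ occurs, and
\[
 \pi_1(\delta_0)\in\pi_1(Q)\cO\subset\fa.
\]
This contradicts \eqref{eq:delta0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\pi$ be an eigensystem in $L(\{q\})$.
By Lemma~\ref{lem:corner} we have $B_1^2=B_2\ne0$, so $\pi$ is stable.
Its Arthur parameter is therefore a single cuspidal representation of $\GL_{2g+1}$.
Every member of its packet is automorphic, and we may take the component at infinity to be holomorphic.
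\end{proof}

\subsection{Harder-type congruence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $G$ exists, and apply Subsection~\ref{subsec:lattice} to its eigensystem alone.
By Lemmas~\ref{lem:boundary} and~\ref{lem:corner}, we have $B_1^2=B_2\ne0$.
Hence $B_2C_1\subset\varpi B_1$.
The module $B_1/B_2C_1$ is non-zero and gives a non-zero class in $H^1_f(\Q,\ov M^\vee)$.
This is Ribet's argument.

Conversely, suppose that $H^1_f(\Q,\ov M^\vee)\ne0$.
By \eqref{eq:GW}, there is a non-zero class $y\in H^1_{f^\perp}(\Q,\ov M(1))$.
We first choose an admissible prime at which $y$ is non-zero.
Let $\Q'$ be the field cut out by $\ov\rho$, $\ov\omega$ and $\rho_f^{\rm univ}\bmod p$.
A lift of $z$ of order prime to $p$ is central in $\Gal(\Q'/\Q)$.
So $y$ remains non-zero over $\Q'$, and its values on $\Gal_{\Q'}$ span $\ov M(1)$.
Lift $t_1$ to an element of $\Gal(\Q'/\Q)$ of order prime to $p$.
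The coinvariants of $t_1$ on $\ov M(1)$ have dimension one.
We can therefore lift further to an element of $\Gal_\Q$ on which $y$ is non-zero in these coinvariants.
The Chebotarev density theorem gives the required prime $q$.

By Proposition~\ref{prop:raise}, there is an eigensystem $\pi$ in $L(\{q\})$.
Suppose that $L(\emptyset)=0$.
Then $\pi$ occurs in $e'L(\{q\})$.
As above, it is stable and $B_2C_1\subset\varpi B_1$.
Choose an irreducible subrepresentation $W\simeq V\circ\rho_\pi$ of its eigenspace, and put $X=W\cap e'H(\{q\})$.
Then $X/\varpi$ embeds in $e'H(\{q\})/\varpi$.
Since $H(\emptyset)_+=0$, the sequence \eqref{eq:mazur} shows that $\sigma_q-1$ is non-zero on $X/\varpi$.

Let $y_q\in B_1$ be the coordinate of $\rho_\pi(\sigma_q)$ in the root group of $-e_1$.
If $y_q$ were in $\varpi B_1$, then $\sigma_q-1$ would lie in $\varpi$ times the image of $\cO[\Gamma]$ in $\End(W)$, by Lemma~\ref{lem:spin}(a).
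It would then vanish on $X/\varpi$.
Hence $y_q$ generates $B_1$.

Consequently, $B_1/B_2C_1$ gives a class $\xi\in H^1(\Q,\ov M^\vee)$ which is ramified at $q$ and lies in $H^1_f$ at every other prime.
At $q$, local duality pairs the one-dimensional space of ramified classes modulo unramified ones perfectly with the line spanned by $y$.
So $\xi\cup y$ has a non-zero invariant at $q$ and at no other place.
This contradicts global reciprocity.
Therefore $L(\emptyset)\ne0$.

An eigensystem in $L(\emptyset)$ is stable, by Lemma~\ref{lem:corner}.
By \cite[Theorem~8.5.2]{CL}, its parameter is that of a cusp eigenform $G\in S_{\bk}(\Sp_g(\Z))$.
This form satisfies \eqref{eq:st}.
The semisimplified reduction of its $\GSpin$-valued representation is $\ov\rho\otimes\eta$, where $\eta$ is quadratic and unramified outside $p$.
Thus $\eta$ is $1$ or $\ov\omega^{(p-1)/2}$.
The spin representations of both $\ov\rho$ and $\ov\rho\otimes\eta$ have Fontaine--Laffaille weights in $[-w,0]$.
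Since $p>4w$, we have $\eta=1$.
This proves \eqref{eq:spin}.
\end{proof}

\section{The case of degree three}\label{sec:three}

Let $g=3$.
Then $F$ is an elliptic cusp form, and $L(s,f\times F,\St)$ is a shift of $L(s,\Sym^2F\otimes f)$.
Write $\bk=(\lambda_1+4,\lambda_2+4,\lambda_3+4)$.
The two choices of $i$ give the two families of Eisenstein congruences built from pairs of elliptic cusp forms in \cite[\S10]{BFG}:
\[
\begin{array}{c|c|c|c}
 i&\text{weight of }F&\text{weight of }f&\lambda_G(T(\ell))\bmod\fP\\ \hline
 1&\lambda_3+2&\lambda_1+\lambda_2+6&a(\ell;F)\bigl(a(\ell;f)+\ell^{\lambda_1+3}+\ell^{\lambda_2+2}\bigr)\\
 2&\lambda_1+4&\lambda_2+\lambda_3+4&a(\ell;F)\bigl(a(\ell;f)+\ell^{\lambda_2+2}+\ell^{\lambda_3+1}\bigr)
\end{array}
\]
Theorem~\ref{thm:main} applies to both whenever $\lambda_i>\lambda_{i+1}$.
It also gives the vanishing of Selmer groups at almost all primes, as the Bloch--Kato conjecture predicts.

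\begin{cor}
Let $g=3$, and assume that $f$ and $F$ have different weights.
Then conditions {\rm(1)--(4)} hold for all but finitely many $\fP$.
Moreover, $H^1_f(\Q,(\ov\rho_f\otimes\ov R_F)(c))=0$ for all but finitely many $\fP$.
\end{cor}

\begin{proof}
Condition (2) holds for almost all $\fP$ by the large image theorems of Ribet and Loeffler; see \cite{Loeffler}.
Since $\wedge^2\ov R_F\simeq\mathrm{ad}^0\ov\rho_F$, condition (3) holds away from the congruence primes of $F$, by \cite{DFG}.
The eigenspace in (4) is a quotient of the finite group $K_{2j}(\Z)$; see \cite{Soule}.

There are finitely many cuspidal eigensystems of weight $\bk$ and level one.
By Lemma~\ref{lem:boundary}, none of them makes \eqref{eq:st} an equality for all $\ell$.
So each satisfies \eqref{eq:st} for only finitely many $\fP$, and Theorem~\ref{thm:main} gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

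\bibitem{Arthur} J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloq. Publ. 61, 2013.

\bibitem{ACIKY} H.~Atobe, M.~Chida, T.~Ibukiyama, H.~Katsurada and T.~Yamauchi, \emph{Harder's conjecture I}, J. Math. Soc. Japan 75 (2023); \emph{II}, arXiv:2306.07582.

\bibitem{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).

\bibitem{BC} J.~Bella\"{\i}che and G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).

\bibitem{BD} J.~Bergstr\"om and N.~Dummigan, \emph{Eisenstein congruences for split reductive groups}, Selecta Math. 22 (2016).

\bibitem{BFG} J.~Bergstr\"om, C.~Faber and G.~van der Geer, \emph{Siegel modular forms of degree three and the cohomology of local systems}, Selecta Math. 20 (2014).

\bibitem{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, 1990.

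\bibitem{Booher} J.~Booher, \emph{Producing geometric deformations of orthogonal and symplectic Galois representations}, J. Number Theory 195 (2019).

\bibitem{Caraiani} A.~Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012).

\bibitem{CL} G.~Chenevier and J.~Lannes, \emph{Automorphic forms and even unimodular lattices}, Springer, 2019.

\bibitem{DHKZ} P.~Daniels, P.~van Hoften, D.~Kim and M.~Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties}, preprint, 2024.

\bibitem{DFG} F.~Diamond, M.~Flach and L.~Guo, \emph{The Tamagawa number conjecture of adjoint motives of modular forms}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004).

\bibitem{DF} N.~Dummigan and D.~Fretwell, \emph{Ramanujan-style congruences of local origin}, J. Number Theory 143 (2014).

\bibitem{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

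\bibitem{Flach} M.~Flach, \emph{A finiteness theorem for the symmetric square of an elliptic curve}, Invent. Math. 109 (1992).

\bibitem{GT} A.~Genestier and J.~Tilouine, \emph{Syst\`emes de Taylor--Wiles pour $\mathrm{GSp}_4$}, Ast\'erisque 302 (2005).

\bibitem{Harder} G.~Harder, \emph{A congruence between a Siegel and an elliptic modular form}, The 1-2-3 of modular forms, Springer, 2008.

\bibitem{IKPY} T.~Ibukiyama, H.~Katsurada, C.~Poor and D.~Yuen, \emph{Congruences to Ikeda--Miyawaki lifts and triple $L$-values of elliptic modular forms}, J. Number Theory 134 (2014).

\bibitem{KT} H.~Katsurada and N.~Takeda, \emph{Harder's conjecture and Hermitian automorphic forms}, arXiv:2606.30063.

\bibitem{KLR} C.~Khare, M.~Larsen and R.~Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005).

\bibitem{Loeffler} D.~Loeffler, \emph{Images of adelic Galois representations for modular forms}, Glasg. Math. J. 59 (2017).

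\bibitem{NT} J.~Newton and J.~Thorne, \emph{Torsion Galois representations over CM fields and Hecke algebras in the derived category}, Forum Math. Sigma 4 (2016).

\bibitem{PT} P.~Polo and J.~Tilouine, \emph{Bernstein--Gelfand--Gelfand complexes and cohomology of nilpotent groups over $\Z_{(p)}$ for representations with $p$-small weights}, Ast\'erisque 280 (2002).

\bibitem{Ram} D.~Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. 152 (2000).

\bibitem{Ribet} K.~Ribet, \emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. 34 (1976).

\bibitem{Ribet90} K.~Ribet, \emph{On modular representations of $\Gal(\ov\Q/\Q)$ arising from modular forms}, Invent. Math. 100 (1990).

\bibitem{Scholze} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015).

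\bibitem{Soule} C.~Soul\'e, \emph{Perfect forms and the Vandiver conjecture}, J. Reine Angew. Math. 517 (1999).

\bibitem{Taibi} O.~Ta\"{\i}bi, \emph{The Euler characteristic of $\ell$-adic local systems on $\mathcal A_n$}, preprint, 2025.

\bibitem{Taylor} R.~Taylor, \emph{The image of complex conjugation in $l$-adic representations associated to automorphic forms}, Algebra Number Theory 6 (2012).

\bibitem{Yang} X.~Yang, \emph{On Ihara's lemma for definite unitary groups}, arXiv:2504.07504.

\bibitem{YZ} X.~Yang and X.~Zhu, \emph{On the generic part of the cohomology of Shimura varieties of abelian type}, arXiv:2505.04329.

\bibitem{Zhu} X.~Zhu, \emph{Tame categorical local Langlands correspondence}, arXiv:2504.07482.

\end{thebibliography}

\end{document}
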